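\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}

\title[Global comparisons without pivotal sites]{Local-to-global connectivity comparisons:\\ a proof without pivotal sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local-to-global principle for percolation with independent random out-neighborhoods: if one local law is at least as likely as another to hit every set of neighbors, then its one-arm probabilities are at least as large. The proof is an induction on one identity, which writes a connection event as the event that two independent random sets intersect. The hypothesis controls the first set and the induction controls the second. As an application, we allow one of the two models to be dependent, and compare degree-constrained models directly with undirected Bernoulli percolation.
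\end{abstract}

\maketitle

\section{Introduction}
In many percolation models, the edges leaving a site are chosen jointly, while different sites act independently. Spatial epidemics and directed $k$-nearest-neighbor graphs are examples. Two such models need not be ordered by stochastic domination, even when one of them is better connected on every scale.

B\"aumler, Jahnel, K\"oppl, Lodewijks, Reeves and T\'obi\'as \cite[Theorem~2.1]{BJKLRT} showed that it is enough to compare the probabilities with which a site hits each set of its neighbors. Their inequality is also an instance of the comparison theorem of Kuulasmaa~\cite{Kuu}; see \cite{McD} for a related earlier result and \cite{MT,MK} for extensions. The proofs in \cite{BJKLRT,MT,MK} share one plan. They join the two models by a chain of product measures, freeze the configuration off a single site, and distinguish three cases, in one of which that site is pivotal. In this case, paths into and out of the site are combined to reduce the connection event to a local one. A second route is implicit in~\cite{KKT}: the sites connected to a target are distributed as the final state of a threshold growth process, which is monotone in the hitting probabilities. There the work lies in the equality of laws, see \cite[Lemma~2]{Chen}.

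In this paper we show that neither the pivotal analysis nor an auxiliary process is needed. We let paths start from a set of sites. As in the first plan, each step of the proof changes the law at one site, but now that site is always a starting point. No path has to reach it, and the three cases are replaced by the single identity~\eqref{eq:step}. Deleting a vertex and inducting on the random set of its neighbors is a familiar device, used for correlation inequalities in~\cite{BK}, and the sets $R_V$ below are reverse reachable sets in the sense of~\cite{BBCL}. The contribution here is to observe that these two notions already give the comparison.

\medskip
Section~\ref{sec:main} contains the theorem and its complete proof, which uses no outside result. Section~\ref{sec:app}, which is not needed for that proof, applies the same identity to dependent and to degree-constrained models.

\section{Setting and main results}\label{sec:main}
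Write $o$ for the origin of $\Z^d$ and $\cN_u$ for the set of the $2d$ nearest neighbors of $u\in\Z^d$. Let $\mathbf P$ and $\mathbf Q$ be laws of random subsets of $\cN_o$. Under $\P$, the sets $N(u)\subseteq\cN_u$, $u\in\Z^d$, are independent and $N(u)-u$ has law $\mathbf P$. Define $\Q$ from $\mathbf Q$ in the same way. We draw a directed edge from $u$ to each site of $N(u)$. Put $B_n=\{x\in\Z^d\colon\|x\|_1\le n\}$ and $\partial B_n=B_{n+1}\setminus B_n$, and let $\{o\rightsquigarrow\partial B_n\}$ be the event that a directed path leads from $o$ to $\partial B_n$.

\begin{theorem}[Local-to-global, {\cite[Theorem~2.1]{BJKLRT}}]\label{thm:main}
Suppose that
\begin{equation}\label{eq:local}
\mathbf P[N(o)\cap A\neq\emptyset]\le\mathbf Q[N(o)\cap A\neq\emptyset]\qquad\text{for all nonempty }A\subseteq\cN_o.
\end{equation}
Then $\P[o\rightsquigarrow\partial B_n]\le\Q[o\rightsquigarrow\partial B_n]$ for all $n\in\N$.
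\end{theorem}

Letting $n\to\infty$ orders the percolation probabilities as well. By translation, \eqref{eq:local} says that $\P[N(x)\cap A\neq\emptyset]\le\Q[N(x)\cap A\neq\emptyset]$ for all $x\in\Z^d$ and $A\subseteq\Z^d$, and we use it in this form.

\subsection{A first-step induction}
Fix $n$. For $V\subseteq B_n$, a \emph{$V$-path} is a directed path, possibly of length zero, all of whose edges start in $V$. Let $R_V$ be the set of sites from which a $V$-path leads to $\partial B_n$. This set depends only on $(N(u))_{u\in V}$. We show that it inherits the comparison assumed for $N(o)$.

\begin{proposition}[Hitting probabilities]\label{prop:hit}
Under \eqref{eq:local}, for all $V\subseteq B_n$ and $X\subseteq\Z^d$,
\[
\P[X\cap R_V\neq\emptyset]\le\Q[X\cap R_V\neq\emptyset].
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V=B_n$ and $X=\{o\}$, noting that a path from $o$ stays in $B_n$ until it first visits $\partial B_n$.
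\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hit}]
We induct on $|V|$. If $X\cap V=\emptyset$, in particular if $V=\emptyset$, then $X\cap R_V=X\cap\partial B_n$ is not random and the two sides agree. Otherwise, pick $x\in X\cap V$ and put $W=V\setminus\{x\}$. Then
\begin{equation}\label{eq:step}
\{X\cap R_V\neq\emptyset\}=\{(X\cup N(x))\cap R_W\neq\emptyset\}.
\end{equation}
Indeed, a shortest $V$-path from $X$ to $\partial B_n$ can use an edge out of $x$ only as its first edge, and dropping that edge, if present, leaves a $W$-path from $X\cup N(x)$. Conversely, a $W$-path from $N(x)$ can be preceded by $x$.

Sample the pair $(X\cup N(x),R_W)$ once under $\P$ and once, independently, under $\Q$, and call the results $(Y,R)$ and $(Y',R')$. Since $x\notin W$, these four sets are independent, and
\[
\Pr[Y\cap R\neq\emptyset]\le\Pr[Y\cap R'\neq\emptyset]\le\Pr[Y'\cap R'\neq\emptyset].
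\]
Given $Y$, the first inequality is the induction hypothesis for $W$. Given $R'$, the second is \eqref{eq:local} with $A=R'$, or reads $1\le1$ if $R'$ meets $X$. By \eqref{eq:step}, the outer terms are the two sides of the claim.
\end{proof}

Note that the induction makes no use of the lattice. It applies unchanged to any countable vertex set, any target in place of $\partial B_n$ and any finite $V$, with site-dependent laws that satisfy the local comparison at every site.

\section{Applications}\label{sec:app}

\subsection{Dependent models}
Identity~\eqref{eq:step} holds for every configuration, so independence is needed in only one of the two models. Let $\mu$ be any law of a field of sets $N(u)\subseteq\cN_u$, $u\in\Z^d$. Explore the cluster of the origin as follows, starting from $V_0=B_n$ and $X_0=\{o\}$. If $X_t\cap V_t\neq\emptyset$, let $x_t$ be its lexicographically first site and put
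\[
V_{t+1}=V_t\setminus\{x_t\},\qquad X_{t+1}=X_t\cup N(x_t).
\]
Otherwise the exploration has stopped, and both sets stay constant. A \emph{history} is an event $H$ of positive $\mu$-probability that prescribes $X_0,\dots,X_t$ for some $t$, with the exploration not yet stopped. It determines $V_t$ and $x_t$. The next statement is an analogue, for hitting probabilities, of the sequential comparison in \cite[Lemma~1]{GM}.

\begin{proposition}[Comparison along an exploration]\label{prop:dep}
Suppose that, for every history $H$ and every $A\subseteq\Z^d\setminus X_t$,
\begin{equation}\label{eq:cond}
\mu[N(x_t)\cap A\neq\emptyset\mid H]\le\Q[N(x_t)\cap A\neq\emptyset].
\end{equation}
Then $\mu[o\rightsquigarrow\partial B_n]\le\Q[o\rightsquigarrow\partial B_n]$. The same holds with both inequalities reversed.
\end{proposition}

\begin{proof}
Put $q(V,X)=\Q[X\cap R_V\neq\emptyset]$. Fix a history $H$, so that $X_t$, $x_t$ and $W=V_{t+1}$ are deterministic. Then
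\begin{align*}
\mathbb E_\mu[q(W,X_{t+1})\mid H]
&=\sum_A\Q[R_W=A]\,\mu[(X_t\cup N(x_t))\cap A\neq\emptyset\mid H]\\
&\le\sum_A\Q[R_W=A]\,\Q[(X_t\cup N(x_t))\cap A\neq\emptyset]=q(V_t,X_t).
\end{align*}
The inequality is \eqref{eq:cond} for those $A$ that miss $X_t$, and the other terms agree. The last equality follows from \eqref{eq:step} and independence under $\Q$. Hence the mean of $q(V_t,X_t)$ is nonincreasing in $t$, and it starts at $\Q[o\rightsquigarrow\partial B_n]$. At time $m=|B_n|$ we have $X_m\cap V_m=\emptyset$, so $q(V_m,X_m)$ is the indicator of $\{X_m\cap\partial B_n\neq\emptyset\}=\{X_m\cap R_{V_m}\neq\emptyset\}$. By repeated use of \eqref{eq:step}, this event is $\{o\rightsquigarrow\partial B_n\}$. The reversed statement is proved in the same way.
\end{proof}

\subsection{Directed nearest-neighbor models}
For $p\in[0,1]$, let $\Q_p$ be the law of the directed $2dp$-nearest-neighbor graph. Here each site independently draws a degree in $\{\lfloor2dp\rfloor,\lceil2dp\rceil\}$ with mean $2dp$, and then a uniformly random set of that many neighbors. Let $\P'_p$ denote undirected Bernoulli bond percolation with parameter $p$, and $p_c(d)$ its critical value. The following comparison is obtained in \cite[Section~3.1]{BJKLRT} by passing through directed Bernoulli percolation. Proposition~\ref{prop:dep} makes that passage unnecessary.

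\begin{corollary}[Degree constraints]
For all $p\in[0,1]$ and $n\in\N$,
\[
\P'_p[o\leftrightsquigarrow\partial B_n]\le\Q_p[o\rightsquigarrow\partial B_n].
\]
In particular, the directed $2dp$-nearest-neighbor graph percolates whenever $p>p_c(d)$.
\end{corollary}

\begin{proof}
Under $\P'_p$, let $N(u)$ be the set of sites joined to $u$ by an open edge. We check \eqref{eq:cond}, writing $\ell=|A\cap\cN_{x_t}|$. A history depends only on edges incident to $x_0,\dots,x_{t-1}$. These sites lie in $X_t\setminus\{x_t\}$, so the $\ell$ edges from $x_t$ to $A$ are independent of the history. The left side of \eqref{eq:cond} is therefore $1-(1-p)^\ell$.

A uniformly random set of $j$ neighbors of $x_t$ misses $A$ with probability $g(j)=\binom{2d-j}{\ell}/\binom{2d}{\ell}$. As in \cite[Proposition~3.2]{BJKLRT}, we use that $g$ is convex. This follows from Pascal's rule, since the second difference of $i\mapsto\binom{i}{\ell}$ is $\binom{i}{\ell-2}\ge0$, read as zero for $\ell<2$. Extend $g$ to $[0,2d]$ by linear interpolation and let $J$ be binomial with parameters $2d$ and $p$. Jensen's inequality gives
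\[
\Q_p[N(x_t)\cap A=\emptyset]=g(2dp)\le\mathbb E[g(J)]=(1-p)^\ell,
\]
where the last equality holds because a uniformly random set of $J$ neighbors contains each neighbor independently with probability $p$. This is \eqref{eq:cond}.
\end{proof}

\end{document}
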